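\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stability of Shifted States on Metric Graphs of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger (NLS) equation with the nonlinearity $|\Psi|^{2p}\Psi$ on a noncompact metric graph with finitely many edges and generalized Kirchhoff conditions. Kairzhan and Pelinovsky computed the Morse index of the shifted states on a star graph. We compute the Morse index and the nullity on every graph, for every shift, and more generally for every stationary state built from pieces of the soliton. On trees without terminal vertices, the Morse index is the number of peaks. On graphs with cycles, it depends on the frequency, and we prove that it grows monotonically to the number of peaks. We count the unstable eigenvalues for all $p>0$ and find that a state is spectrally stable exactly when $p\leq 2$ and its frequency does not exceed a threshold given by an explicit finite matrix. Spectrally stable states may have any number of peaks. For $p<2$, we also classify the shifted states by their nonlinear stability modulo phase and shift. If the graph has at least three half-lines, all of them are unstable. If it has two half-lines and is not a line, all of them are stable below a critical frequency and all of them are unstable above it.
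\end{abstract}

\maketitle

\section{Introduction}

Waves in a network of thin channels are commonly modelled by a differential equation on a metric graph. Unequal widths of the channels survive in the limit as weights in the vertex conditions, which are then called {\em generalized Kirchhoff} conditions \cite{Post}. Sobirov, Matrasulov, Sabirov, Sawada, and Nakamura \cite{Sob} observed that solitons of the nonlinear Schr\"odinger (NLS) equation cross the vertices without reflection if the weights are matched with the nonlinearity and obey a sum rule. Their construction covers star graphs, trees, and graphs with cycles. On such a {\em balanced} graph, a soliton at rest can be placed at any position. The resulting stationary states are the {\em shifted states}.

Stability of the shifted states has been studied on star graphs. Kairzhan and Pelinovsky \cite[Theorem 4.1 and Corollary 4.3]{KP2} proved that a shifted state with $m$ peaks, none of them at the vertex, has Morse index $m$ and, for subcritical powers, $m-1$ unstable eigenvalues. This confirmed a conjecture from \cite{ACFN}. The state with its peak at the vertex was treated in \cite{KP1}, and the count was extended to a $\delta$ vertex in \cite{K}. For the cubic equation, Kairzhan, Pelinovsky, and Goodman \cite{KPG} proved that the spectrally stable states drift along the family towards the vertex, and that the state at the vertex is nonlinearly unstable. These results are surveyed in \cite{KNP}. On general graphs, Morse indices have been expressed through Maslov indices \cite{GPW,LS}, but we know of no stability result for shifted states on graphs with more than one branching point.

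The aim of this paper is to solve the problem on all graphs with finitely many edges. We work with the {\em soliton states}, which coincide with a translate of the soliton on each edge. They include all shifted states and, up to a phase, all nonzero stationary states on a star graph with arbitrary weights. We show that their Morse index is the number of peaks minus the number of nonpositive eigenvalues of an explicit quadratic form on a space of flows in the graph. This comes from an index formula which holds for general real stationary states and needs no balance condition.

Our central observation is that the quadratic form is strictly increasing in the frequency, although the linearized operator is not. Hence the Morse index can only grow, and spectral stability is lost at most once. Other branches of standing waves on graphs can lose stability and then regain it \cite{ACT}. The threshold does not appear on a star graph, which is scale invariant. Below the threshold, the rule that two peaks force instability fails.

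We then consider the nonlinear flow. It was pointed out in \cite{KP2} that the natural orbit of a shifted state has two parameters, the phase and the shift. A drift along the family does not leave this orbit. We prove that a single spectrally unstable member of the family makes every member unstable relative to the whole orbit. Together with a Lyapunov argument, this decides nonlinear stability on every balanced graph, except at one frequency on graphs with exactly two half-lines. That borderline case is not settled here.

The count of the Morse index is related to oscillation theory on graphs. If no peak is at a vertex, the derivative of a shifted state in the shift is an eigenfunction whose zeros are the peaks. Sturm's count is known for generic eigenfunctions on compact trees \cite{Sch}, and its defect on compact graphs with cycles is the index of a magnetic Hessian \cite{BW}. For discrete graphs, the defect was expressed by a weighted form on the cycle space in \cite{BDF} and, in greater generality, by Berkolaiko, Bronski, and Goresky \cite{BBG}. For such generic shifts, formula (\ref{index}) below is a metric-graph counterpart of their theorem. Edgewise multiples of the derivative of a steady state have also been used for reaction--diffusion equations on graphs \cite{Y}. The monotonicity in the frequency, the low-frequency bound, and the stability classification depend on the NLS equation and do not follow from these works.

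Section \ref{sec-nls} sets up the equation, and Section \ref{sec-states} describes the stationary states. The main results are stated in Section \ref{sec-main}. The Morse index is counted in Section \ref{sec-index} and the unstable eigenvalues in Section \ref{sec-spec}. Section \ref{sec-hom} compares a balanced graph with the line and proves nonlinear stability. Section \ref{sec-inst} proves nonlinear instability.

\section{The NLS equation on the metric graph}
\label{sec-nls}

Let $\Gamma$ be a connected metric graph with finitely many edges, $N\geq1$ of which are half-lines. Each edge $e$ has a weight $w_e>0$. Integrals and norms on $\Gamma$ include the weights:
$$
\int_\Gamma \Psi:=\sum_e w_e\int_e\psi_e\,dx,\qquad \langle \Psi,\Phi\rangle:=\int_\Gamma\Psi\overline{\Phi}.
$$
We write $\partial\psi_e(v)$ for the derivative at a vertex $v$ in the direction of an incident edge $e$. The space $H^1_\Gamma$ consists of the continuous functions which are $H^1$ on each edge. The space $H^2_\Gamma$ consists of those which are also $H^2$ on each edge and satisfy
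\begin{equation}
\label{kirchhoff}
\sum_{e\sim v}w_e\,\partial\psi_e(v)=0\quad\text{at every vertex } v.
\end{equation}
The Laplacian $\Delta$ with domain $H^2_\Gamma$ is self-adjoint in $L^2(\Gamma)$. An interior point of an edge may be declared a vertex, with the same weight on both sides, without changing these spaces.

For $p>0$, we consider the equation
\begin{equation}
\label{nls}
i\Psi_t=-\Delta\Psi-f(\Psi),\qquad f(\Psi):=(p+1)|\Psi|^{2p}\Psi .
\end{equation}
It is locally well-posed in $H^1_\Gamma$, globally if $p<2$, and it conserves the mass and the energy,
$$
Q(\Psi)=\int_\Gamma|\Psi|^2,\qquad E(\Psi)=\int_\Gamma\left(|\Psi'|^2-|\Psi|^{2p+2}\right),
$$
see \cite[Chapter 3]{Caz} and \cite{KNP}.

\begin{remark}
In \cite{KP2}, the nonlinearity has a coefficient $\alpha_e^2$ on each edge, the function $\alpha_e^{1/p}\psi_e$ is continuous, and $\sum_e\alpha_e^{-1/p}\partial\psi_e(v)=0$. Multiplication by $\alpha_e^{1/p}$ is a unitary map from that setting to the present one with $w_e=\alpha_e^{-2/p}$. The classical Kirchhoff conditions correspond to $w_e=1$.
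\end{remark}

\section{Stationary states on the metric graph}
\label{sec-states}

A stationary state of frequency $\omega>0$ is a solution $\Phi\in H^2_\Gamma$ of
\begin{equation}
\label{stat}
-\Delta\Phi+\omega\Phi-f(\Phi)=0 .
\end{equation}
On the line, we have the soliton $\phi_\omega(x)=\omega^{1/2p}\phi(\sqrt\omega x)$ with $\phi(x)=\sech^{1/p}(px)$.

\begin{definition}
\label{def-soliton}
Let $d:\Gamma\to[0,\infty)$ be continuous with a finite zero set $Z$, and declare the points of $Z$ vertices. Assume that $d$ is affine with slope $\pm1$ on each edge and that
\begin{equation}
\label{balance}
\sum_{e\sim v}w_e\,\partial d_e(v)=0\quad\text{at every vertex } v\notin Z .
\end{equation}
Then $\Phi_\omega:=\phi_\omega\circ d$ is called a {\em soliton state}, and the points of $Z$ are its {\em peaks}.
\end{definition}

Since $\phi'_\omega(0)=0$, the function $\Phi_\omega$ solves (\ref{stat}) for every $\omega>0$. Conversely, a stationary state which is a translate of $\phi_\omega$ on each edge has this form: one obtains $d$ by inverting $\phi_\omega$ on $[0,\infty)$, and (\ref{kirchhoff}) becomes (\ref{balance}). Examples are the half-solitons of \cite{KP1} and the ground states on the towers of bubbles of \cite{AST}.

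By (\ref{balance}), the function $d$ has no local maxima, and no local minima outside $Z$. Hence $Z$ is nonempty and every component of $\Gamma\setminus Z$ is unbounded. Also, the total weight of the edges crossing a level $\{d=x\}$ is the same for all $x>0$ which are not values of $d$ at vertices. Therefore,
\begin{equation}
\label{mass}
Q(\Phi_\omega)=\omega^{\frac1p-\frac12}\,Q(\Phi_1).
\end{equation}

\begin{definition}
The graph $\Gamma$ is {\em balanced} if there is a continuous {\em height function} $h:\Gamma\to\R$, affine with slope $\pm1$ on each edge, such that $\sum_{e\sim v}w_e\partial h_e(v)=0$ at every vertex. With $h$ fixed, the {\em shifted states} are
$$
\Phi_{\omega,a}:=\phi_\omega(h-a),\qquad a\in\R .
$$
\end{definition}

These are the soliton states with $d=|h-a|$. The function $h$ has no local extrema, so it is unbounded in both directions. For a star graph with $h=-x$ on $K$ edges and $h=x$ on the other $N-K$ edges, we recover the shifted states of \cite{KP2}. The next lemma shows that no other positive states can be translated along the edges.

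\begin{lemma}
Let $\Phi^a$, with $a$ in an open interval, be positive stationary states of frequency $\omega$. Assume that $\Phi^a=u_e(x-a)$ on each edge $e$, for some arclength coordinate $x$ and some function $u_e$ independent of $a$. Then $\Gamma$ is balanced and $\Phi^a=\Phi_{\omega,a}$ for a suitable height function.
\end{lemma}

\begin{proof}
Each $u_e$ extends to a solution of $u''=\omega u-f(u)$ on $\R$. Continuity of $\Phi^a$ at a vertex, for all $a$, shows that the functions $u_e$ of adjacent edges are translates of each other. On a half-line, $u_e$ is a translate of $\phi_\omega$. Hence $u_e=\phi_\omega(\cdot+s_e)$ on all edges. The function $h=x+s_e$ is continuous because $\phi_\omega$ is not periodic. Condition (\ref{kirchhoff}) reads $\phi_\omega'(h(v)-a)\sum_{e\sim v}w_e\partial h_e(v)=0$, and we may take $a\neq h(v)$.
\end{proof}

\section{Main results on stability of the shifted states}
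\label{sec-main}

The Hessian of the action $\Lambda=E+\omega Q$ at a real stationary state $\Phi$ is given by the operators
$$
L_+=-\Delta+\omega-(2p+1)(p+1)|\Phi|^{2p},\qquad L_-=-\Delta+\omega-(p+1)|\Phi|^{2p},
$$
with domain $H^2_\Gamma$ and essential spectrum $[\omega,\infty)$. For a self-adjoint operator or a quadratic form, $n(\cdot)$ is the number of negative eigenvalues and $z(\cdot)$ is the dimension of the kernel. Eigenvalues are always counted with multiplicity.

Fix a soliton state. Let $m$ be the number of its peaks, and let $\Gamma_1,\dots,\Gamma_c$ be the components of $\Gamma\setminus Z$, so that $c\leq N$. Let $B$ be the $m\times c$ matrix whose entry $B_{Pj}$ is the total weight of the edges leading from the peak $P$ into $\Gamma_j$.

Orient each edge $e$ from $e_-$ to $e_+$ in the direction of increasing $d$. Let $\mathcal F$ be the space of real vectors $J=(J_e)$, indexed by the edges, such that
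\begin{enumerate}
\item[(F1)] $J_e=0$ on every half-line;
\item[(F2)] $\sum_{e_+=v}w_eJ_e=\sum_{e_-=v}w_eJ_e$ at every vertex $v\notin Z$;
\item[(F3)] $J_e$ has the same value, denoted by $J_P$, on all edges issuing from a peak $P$.
\end{enumerate}
The function
\begin{equation}
\label{g}
g(x):=\frac{x^2}{\phi'(x)^2}=\left(\frac{x}{\tanh(px)}\right)^2\cosh^{2/p}(px)
\end{equation}
is even and real analytic, with $g(0)=p^{-2}$. For $\omega\geq0$, we set $\rho_\omega(0):=0$ and
\begin{equation}
\label{rho}
\rho_\omega(x):=-\frac1{p^2x}+\int_0^x\frac{g(\sqrt\omega y)-g(0)}{y^2}\,dy,\qquad x\neq0 .
\end{equation}
Finally, we define a quadratic form on $\mathcal F$ by
\begin{equation}
\label{R}
R_\omega(J):=\sum_{e\ \rm bounded}w_e\left[\rho_\omega(d(e_+))-\rho_\omega(d(e_-))\right]J_e^2 .
\end{equation}

\begin{theorem}
\label{thm-index}
Let $p>0$, $\omega>0$, and let $\Phi_\omega$ be a soliton state. Then $L_-\geq0$ with $\ker L_-={\rm span}\,\Phi_\omega$, the lowest eigenvalue of $L_+$ is simple and equals $-p(p+2)\omega$, and
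\begin{equation}
\label{index}
n(L_+)=m-n(R_\omega)-z(R_\omega),\qquad z(L_+)=c-\rk B+z(R_\omega).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\rk B\leq n(L_+)\leq m$.
\item[(b)] If $\Gamma$ is a tree without vertices of degree one, in particular a balanced tree, then $n(L_+)=m$ and $z(L_+)=1+\sum_{P\in Z}(\deg P-2)$.
\item[(c)] For a shifted state with no peak at an original vertex of $\Gamma$, we have $\rk B=c-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
On a star graph, (b) gives $n(L_+)=K$ for $a<0$ and $n(L_+)=N-K$ for $a>0$, with $z(L_+)=1$. This is the count in \cite[Theorem 4.1]{KP2}; see also Remark \ref{rem-star}. For $a=0$, it gives $n(L_+)=1$ and $z(L_+)=N-1$, as in \cite{KP1}. States which are not soliton states are covered by Theorem \ref{thm-general} and Corollary \ref{cor-sturm}.
\end{remark}

\begin{theorem}
\label{thm-mono}
Fix $p>0$ and the function $d$. Then $n(L_+)$ is a nondecreasing, left-continuous function of $\omega\in(0,\infty)$, and its jump at $\omega$ is $z(R_\omega)$. For large $\omega$, it equals $m$. For small $\omega$, it equals $n_0:=m-n(R_0)$. The number $n_0$ does not depend on $p$ and satisfies
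\begin{equation}
\label{low}
\rk B\leq n_0\leq\rk B+N-c .
\end{equation}
\end{theorem}

Thus there is a unique $\omega_*\in[0,\infty]$ such that $n(L_+)=1$ if and only if $\omega\leq\omega_*$. We have $\omega_*=\infty$ exactly when $m=1$, and $\omega_*=0$ exactly when $n_0\geq2$. In the remaining case, $\omega_*$ is the smallest positive zero of $\det R_\omega$.

A state is {\em spectrally stable} if the problem
\begin{equation}
\label{spec}
L_-W=\lambda U,\qquad -L_+U=\lambda W
\end{equation}
has no eigenvalue with ${\rm Re}\,\lambda>0$.

\begin{theorem}
\label{thm-spec}
For a soliton state, the eigenvalues of (\ref{spec}) with ${\rm Re}\,\lambda>0$ are real and semisimple. Their number is $n(L_+)-1$ if $p\leq2$, and $n(L_+)$ if $p>2$. In particular, $\Phi_\omega$ is spectrally stable if and only if $p\leq2$ and $\omega\leq\omega_*$.
\end{theorem}

On a balanced graph, let $\omega_*(a)$ be the threshold for $d=|h-a|$, and set
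$$
\omega_\Gamma:=\inf_{a\in\R}\omega_*(a),\qquad \mathcal M_\omega:=\{e^{i\theta}\Phi_{\omega,a}:\ \theta,a\in\R\}.
$$
Let $\mathcal S\supset\mathcal M_\omega$ be the space of functions $u\circ h$ with $u\in H^1(\R)$. Distances are measured in $H^1_\Gamma$.

\begin{theorem}
\label{thm-nonlinear}
Let $\Gamma$ be balanced and $p\in(0,2)$. If $N\geq3$, then $\omega_\Gamma=0$. If $N=2$, then $\omega_\Gamma>0$, and $\omega_\Gamma<\infty$ unless $\Gamma$ is a line.
\begin{enumerate}
\item[(a)] If $\omega<\omega_\Gamma$, there are $\delta,C>0$ such that every solution of (\ref{nls}) with $\dist(\Psi(0),\mathcal M_\omega)\leq\delta$ satisfies
$$
\dist(\Psi(t),\mathcal M_\omega)\leq C\dist(\Psi(0),\mathcal M_\omega),\qquad t\in\R .
$$
\item[(b)] If $\omega>\omega_\Gamma$, then for every $a\in\R$ there is $\varepsilon>0$ with the following property. Arbitrarily close to $\Phi_{\omega,a}$ there are initial data whose solutions satisfy
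$$
\dist(\Psi(T),\mathcal M_\omega)\geq\dist(\Psi(T),\mathcal S)\geq\varepsilon\quad\text{for some } T>0 .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) applies even if $\Phi_{\omega,a}$ is spectrally stable. For $p\geq2$, all shifted states are unstable by blow-up, because this holds on the line \cite[Section 8.2]{Caz} and solutions on the line lift to $\Gamma$ by Lemma \ref{lem-hom}. The only case left open is $p<2$, $N=2$, $\omega=\omega_\Gamma$, where all shifted states are spectrally stable.
\end{remark}

\begin{remark}
Take two vertices at heights $0$ and $\ell$, join them by $m\geq2$ edges of length $\ell$, and attach half-lines so that the graph is balanced. With $m$ half-lines at each vertex, all weights can be taken equal to one. For $0<a<\ell$, the shifted state has $m$ peaks, and
$$
R_\omega(J)=\left[\rho_\omega(a)+\rho_\omega(\ell-a)\right]\sum_{e=1}^m w_eJ_e^2\quad\text{on}\quad\sum_{e=1}^m w_eJ_e=0 .
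$$
Hence $n(L_+)=1$ if the bracket is nonpositive, as it is for small $\omega$, and $n(L_+)=m$ otherwise. Thus both bounds in Theorem \ref{thm-index}(a) are attained, and spectrally stable shifted states with any number of peaks exist under the classical Kirchhoff conditions.

We have $\rho_\omega(x)=\sqrt\omega\rho_1(\sqrt\omega x)$. For $p=1$, the function $\rho_1(x)=\frac14\sinh2x+\frac32x-\coth x$ has the positive zero $x_*\approx0.730$. With one half-line at each vertex, this gives
$$
\omega_\Gamma=(2x_*/\ell)^2\approx2.13\,\ell^{-2}.
$$
Indeed, $\rho_1'(x)=(\sinh x+1/\sinh x)^2$. If $0<x<y$ and $x+y\leq2x_*$, then $\sinh x\sinh y\leq\sinh^2x_*<1$, so that $\rho_1'(x)>\rho_1'(y)$. For $\sqrt\omega\ell\leq2x_*$, the bracket is therefore largest at $a=\ell/2$. The states with $a\notin(0,\ell)$ have one peak.
\end{remark}

\section{Count of the Morse index}
\label{sec-index}

All functions in this section are real. If $\chi>0$ solves $\chi''=V\chi$ on $[x_1,x_2]$, integration by parts gives Jacobi's identity
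\begin{equation}
\label{jacobi}
\int_{x_1}^{x_2}(y'^2+Vy^2)\,dx=\int_{x_1}^{x_2}\chi^2\left[\Big(\frac y\chi\Big)'\right]^2dx+\left[\frac{\chi'}\chi\,y^2\right]_{x_1}^{x_2},\qquad y\in H^1 .
\end{equation}
It also holds for $x_2=\infty$, with no term at infinity, if $\chi'/\chi$ is bounded.

Let $\Phi$ be any real stationary state which is not constant on any edge, and write $L_+=-\Delta+V$. On each edge, $\Phi'$ is a nontrivial solution of $y''=Vy$, and on a half-line $\pm\Phi$ is a translate of $\phi_\omega$. Hence $\Phi$ has finitely many critical points, which we declare vertices. Then $\chi_e:=|\Phi_e'|$ solves $\chi''=V\chi$ and is positive inside $e$. We orient the bounded edges arbitrarily and the half-lines towards infinity. Let $M$ be the number of bounded edges.

Call an end $(e,v)$ of an edge {\em flat} if $\chi_e(v)=0$. By (\ref{stat}), $\Phi''(v)$ does not depend on the edge. Put $q_v:=|\Phi''(v)|$. At a flat end, $q_v>0$ and $\chi_e(x)=q_vx+O(x^3)$, where $x$ is the distance to $v$. Let $e^\epsilon$ be the edge $e$ with a piece of length $\epsilon$ removed at each flat end. For a vertex $v$ and a bounded edge $e$, define
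$$
\kappa_v:=-\Phi''(v)\sum_{(e,v)\ \rm not\ flat}\frac{w_e}{\partial\Phi_e(v)},\qquad
r_e:=\lim_{\epsilon\to0}\Bigg[\int_{e^\epsilon}\frac{dx}{\chi_e^2}-\sum_{(e,v)\ \rm flat}\frac1{q_v^2\epsilon}\Bigg].
$$
We introduce a variable $y_v$ for each vertex, $J_e$ for each bounded edge, and $\zeta_{e,v}$ for each flat end. At the other ends we put $\zeta_{e,v}:=y_v/\chi_e(v)$, and on half-lines $J_e:=0$. Consider the form
\begin{equation}
\label{K}
\mathcal K:=\sum_v\kappa_vy_v^2+\sum_{e\ \rm bounded}w_e\left[2J_e(\zeta_{e,e_+}-\zeta_{e,e_-})-r_eJ_e^2\right]-2\sum_{(e,v)\ \rm flat}w_eq_vy_v\zeta_{e,v}.
\end{equation}

\begin{theorem}
\label{thm-general}
For every real stationary state which is not constant on any edge,
$$
n(L_+)=n(\mathcal K)-M,\qquad z(L_+)=z(\mathcal K).
$$
\end{theorem}

\begin{proof}
Fix a small $\epsilon>0$ and cut $\Gamma$ into the long pieces $e^\epsilon$ and the short pieces at the flat ends. Let $X_0\subset H^1_\Gamma$ consist of the functions vanishing at all vertices and cut points. The form of $L_+$ is positive on $X_0\setminus\{0\}$, by (\ref{jacobi}) on the long pieces and by Poincar\'e's inequality on the short ones.

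Let $X_1\subset H^1_\Gamma$ consist of the functions which solve $y''=Vy$ on each piece. Any values at the vertices and cut points are taken by exactly one element of $X_1$. This follows from the positivity just shown, together with the fact that $\chi_e$ is a decaying solution on an unbounded piece. Thus $H^1_\Gamma=X_0\oplus X_1$, and the sum is orthogonal for the form of $L_+$. It suffices to compute $n$ and $z$ on $X_1$.

Let $y\in X_1$ and $y_v=y(v)$. Let $\xi_{e,v}$ be the value of $y/\chi_e$ at the endpoint of $e^\epsilon$ on the side of $v$. At a flat end, put
$$
\varrho(x):=-\frac1{q_v^2x}+\int_0^x\left(\frac1{\chi_e(s)^2}-\frac1{q_v^2s^2}\right)ds,\qquad t_{e,v}:=\varrho(\epsilon).
$$
The function $-q_v\chi_e\varrho$ solves $y''=Vy$ and equals $1+O(x^2)$. On the short piece, therefore,
$$
y=\chi_e\,(A-q_vy_v\varrho),\qquad A=\xi_{e,v}+q_vy_vt_{e,v},
$$
with $y'(0)=q_vA$ and $\chi_ey'-\chi_e'y=-q_vy_v$. Apart from the factor $w_e$, the short piece contributes
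$$
\big[yy'\big]_0^\epsilon=\frac{\chi_e'(\epsilon)}{\chi_e(\epsilon)}y(\epsilon)^2-2q_vy_v\xi_{e,v}-t_{e,v}q_v^2y_v^2 .
$$
The first term cancels the boundary term of (\ref{jacobi}) from the adjacent long piece. The boundary terms at the ends which are not flat add up to $\sum_v\kappa_vy_v^2$, because $\partial\chi_e/\chi_e=\Phi''/\partial\Phi_e$.

On a long piece, $\chi_e^2(y/\chi_e)'$ is constant. Hence the integral on the right of (\ref{jacobi}) is zero for a half-line, and for a bounded edge it equals
$$
\frac{(\xi_{e,e_+}-\xi_{e,e_-})^2}{r_e^\epsilon},\qquad r_e^\epsilon:=\int_{e^\epsilon}\frac{dx}{\chi_e^2}=r_e-\sum_{(e,v)\ \rm flat}t_{e,v}>0 .
$$
For each bounded edge, add a new variable $J_e$ and subtract $r_e^\epsilon\big(J_e-(\xi_{e,e_+}-\xi_{e,e_-})/r_e^\epsilon\big)^2$ from this expression, which becomes
$$
2J_e(\xi_{e,e_+}-\xi_{e,e_-})-r_eJ_e^2+\sum_{(e,v)\ \rm flat}t_{e,v}J_e^2 .
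$$
This raises $n$ by $M$ in total and leaves $z$ unchanged. At a flat end with $v=e_\pm$, the terms containing $\xi_{e,v}$ or $t_{e,v}$ are now
$$
2\xi_{e,v}(\pm J_e-q_vy_v)+t_{e,v}(J_e^2-q_v^2y_v^2)=2\zeta_{e,v}(\pm J_e-q_vy_v),
$$
where $\zeta_{e,v}:=\xi_{e,v}+\frac12t_{e,v}(\pm J_e+q_vy_v)$. This invertible change of variables gives (\ref{K}).
\end{proof}

We evaluate $n(\mathcal K)$ with a standard fact on bordered matrices.

\begin{lemma}
\label{lem-border}
Let $D:\R^l\to\R^k$ be linear, let $G$ be a quadratic form on $\R^l$, and let $G_0$ be its restriction to $\ker D$. The form $2\,\zeta\cdot Du-G(u)$ on $\R^k\times\R^l$ has
$$
n=l-n(G_0)-z(G_0),\qquad z=\dim\ker D^T+z(G_0).
$$
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$ with $u_0\in\ker D$ and $u_1\perp\ker D$. Since $u_1$ is a linear function of $Du_1$, we have $G(u)-G(u_0)=2\,Fu\cdot Du_1$ for some linear map $F$. In the variable $\tilde\zeta=\zeta-Fu$, the form is $2\,\tilde\zeta\cdot Du_1-G_0(u_0)$. The first term has $\rk D$ negative squares and nullity $\dim\ker D^T$. The second has $\dim\ker D-n(G_0)-z(G_0)$ negative squares and nullity $z(G_0)$.
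\end{proof}

Assume now that at each vertex either all ends are flat or none is. Let $Z$ be the set of vertices of the first kind and $m=|Z|$. For a soliton state, this assumption holds and $Z$ is the set of peaks. The form $\mathcal K-\sum_v\kappa_vy_v^2$ is as in Lemma \ref{lem-border}, with
$$
\zeta=\big((y_v)_{v\notin Z},(\zeta_{e,P})_{P\in Z}\big),\quad u=\big((J_e),(y_P)_{P\in Z}\big),\quad l=M+m,\quad G=\sum_ew_er_eJ_e^2 .
$$
The equations $Du=0$ are
\begin{equation}
\label{kerD}
\sum_{e_+=v}\frac{w_eJ_e}{\chi_e(v)}=\sum_{e_-=v}\frac{w_eJ_e}{\chi_e(v)}\quad(v\notin Z),\qquad \pm J_e=q_Py_P\quad(P=e_\pm\in Z).
\end{equation}

\begin{corollary}
\label{cor-sturm}
Under this assumption, let $\beta$ be the first Betti number of $\Gamma$, let $\beta'$ be the number of vertices of degree one, and let $k_\pm$ be the number of vertices with $\pm\kappa_v>0$. Then $\dim\ker D\leq\beta+\beta'$ and
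$$
m-\beta-\beta'-k_+\leq n(L_+)\leq m+k_- .
$$
\end{corollary}

\begin{proof}
Let $u\in\ker D$, and suppose that $J_e=0$ on the $\beta$ edges outside a spanning tree and on the edges ending at vertices of degree one. The edges with $J_e\neq0$ form a finite forest. If it is nonempty, it has a leaf, whose degree in $\Gamma$ is at least two, and (\ref{kerD}) fails at this leaf. Hence $J=0$, and then $u=0$. This bounds $\dim\ker D$. The rest follows from Theorem \ref{thm-general} and Lemma \ref{lem-border}, since each term $\kappa_vy_v^2$ is a semidefinite perturbation of rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-index}]
The functions $\Phi_\omega$ and $\Phi_\omega^{p+1}$ are positive and belong to $H^2_\Gamma$. From $(\Phi_\omega')^2=\omega\Phi_\omega^2-\Phi_\omega^{2p+2}$ and (\ref{stat}), we get $L_-\Phi_\omega=0$ and $L_+\Phi_\omega^{p+1}=-p(p+2)\omega\Phi_\omega^{p+1}$. Sum (\ref{jacobi}) over the edges, with either function in the role of $\chi$. The vertex terms cancel by (\ref{kirchhoff}), so both eigenvalues are the lowest ones and are simple.

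For $v\notin Z$, we have $1/\partial\Phi_e(v)=\partial d_e(v)/\phi_\omega'(d(v))$, so $\kappa_v=0$ by (\ref{balance}). At a peak, the sum defining $\kappa_v$ is empty. Thus Lemma \ref{lem-border} applies to $\mathcal K$ itself. Orient the edges by increasing $d$. Since $\chi_e(v)$ does not depend on $e$, equations (\ref{kerD}) say that $J\in\mathcal F$ and $y_P=-J_P/q_P$. Hence $\ker D$ is identified with $\mathcal F$. By (\ref{g}) and (\ref{rho}), $\rho_\omega'=\omega^{2+1/p}(\phi_\omega')^{-2}$, and $\rho_\omega(x)+1/(p^2x)\to0$ as $x\to0$. Therefore $G_0=\omega^{-2-1/p}R_\omega$.

The equations $D^T\zeta=0$ say that $\zeta_{e,e_+}=\zeta_{e,e_-}$ on each bounded edge and that $\sum_{e\sim P}w_e\zeta_{e,P}=0$ at each peak. At $v\notin Z$, the number $\zeta_{e,v}$ does not depend on $e$. So the first condition means that $\zeta$ has one value on each component $\Gamma_j$, and the second means that the vector of these values lies in $\ker B$. Hence $\dim\ker D^T=c-\rk B$, and (\ref{index}) follows from Theorem \ref{thm-general}.

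(a) Let $J$ satisfy (F2) and (F3). Summing (F2) over the vertices of $\Gamma_j$ gives
\begin{equation}
\label{flux}
\sum_{P\in Z}B_{Pj}J_P=\sum_{\text{half-lines } e \text{ in }\Gamma_j}w_eJ_e .
\end{equation}
If $\Gamma_j$ has no vertex, it is an open half-line and (\ref{flux}) is immediate. For $J\in\mathcal F$, it follows that $(J_P)\in\ker B^T$. So the subspace of $\mathcal F$ on which all $J_P$ vanish has codimension at most $m-\rk B$. On this subspace $R_\omega$ is positive definite, because $\rho_\omega$ is strictly increasing on $(0,\infty)$. Hence $n(R_\omega)+z(R_\omega)\leq m-\rk B$.

(b) Here $\mathcal F\cong\ker D=\{0\}$ by Corollary \ref{cor-sturm}, so $n(L_+)=m$. The tree has $M+1$ vertices, so $\zeta$ has $k=M+1-m+\sum_P\deg P$ components. Then $z(L_+)=k-l=1+\sum_P(\deg P-2)$.

(c) Each row of $B$ has exactly two nonzero entries. They are equal, and their columns correspond to components on opposite sides of the level $\{h=a\}$. Since $\Gamma$ is connected, $\ker B$ is spanned by ${\rm sign}(h-a)$.
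\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
The space $\mathcal F$ does not depend on $\omega$, and by (\ref{rho}),
$$
R_\omega(J)=R_0(J)+\sum_{e\ \rm bounded}w_eJ_e^2\int_{d(e_-)}^{d(e_+)}\frac{g(\sqrt\omega x)-g(0)}{x^2}\,dx .
$$
Both factors in (\ref{g}) increase strictly to infinity on $[0,\infty)$. So each integral is a continuous function of $\omega\geq0$ which increases strictly from $0$ to $\infty$. By the min-max principle, the eigenvalues of $R_\omega$, relative to a fixed inner product on $\mathcal F$, are continuous, strictly increasing, and tend to $+\infty$. By (\ref{index}), $m-n(L_+)$ is the number of nonpositive ones. This gives the monotonicity, the left continuity, the jumps, and the values for small and large $\omega$. The form $p^2R_0$ does not depend on $p$, and the lower bound in (\ref{low}) is Theorem \ref{thm-index}(a).

For the upper bound, let $I_J(x)$ be the sum of $w_eJ_e^2$ over the edges crossing the level $\{d=x\}$. Integrating edge by edge, we find
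\begin{equation}
\label{R0}
p^2R_0(J)=\int_0^\infty\frac{I_J(x)-I_J(0+)}{x^2}\,dx,\qquad J\in\mathcal F .
\end{equation}
Given $\eta\in\R^Z$, define $J=J(\eta)$ on all edges as follows. Put $J_e=\eta_P$ on the edges issuing from a peak $P$. Then go through the other vertices in the order of increasing $d$, and give each outgoing edge the weighted mean of $J$ over the incoming edges. By (\ref{balance}), the incoming and outgoing weights at such a vertex are equal. Hence (F2) and (F3) hold, and $I_J$ is nonincreasing by the Cauchy--Schwarz inequality.

Let $T\eta\in\R^N$ be the vector of the numbers $w_eJ_e$ on the half-lines. By (\ref{flux}), $B^T=\Sigma T$, where $\Sigma:\R^N\to\R^c$ sums over the half-lines in each component. Each component contains a half-line, so $\dim\ker\Sigma=N-c$ and $\rk T\leq\rk B+N-c$. If $0\neq\eta\in\ker T$, then $J(\eta)\in\mathcal F$, and $I_J$ decreases from a positive value to zero. Thus $R_0(J(\eta))<0$ by (\ref{R0}). Hence $n(R_0)\geq m-\rk T$, which proves (\ref{low}).
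\end{proof}

\section{Count of the unstable eigenvalues}
\label{sec-spec}

The following reduction is classical \cite{Gr}. We include the proof because $L_+$ may have a large kernel.

\begin{lemma}
\label{lem-pencil}
For a soliton state $\Phi$, the eigenvalues of (\ref{spec}) with ${\rm Re}\,\lambda\neq0$ are real, semisimple, and come in pairs $\pm\lambda$. The number of pairs is the Morse index of the form of $L_+$ on $H^1_\Gamma\cap\Phi^\perp$.
\end{lemma}

\begin{proof}
On $\Phi^\perp$, the operator $L_-$ is positive with a bounded inverse. For $\lambda\neq0$, problem (\ref{spec}) is equivalent to
\begin{equation}
\label{pencil}
U\perp\Phi,\qquad L_+U+\lambda^2L_-^{-1}U\in{\rm span}\,\Phi,\qquad W=-\lambda^{-1}L_+U .
\end{equation}
Let $\mathcal H$ be the completion of $\Phi^\perp$ in the norm $\langle L_-^{-1}U,U\rangle^{1/2}$. Since $L_+-L_-$ is bounded and $\|U\|_{L^2}^2\leq\langle L_-U,U\rangle^{1/2}\|U\|_{\mathcal H}$, the form of $L_+$ on $H^1_\Gamma\cap\Phi^\perp$ is closed and bounded below in $\mathcal H$. By (\ref{pencil}), the numbers $-\lambda^2$ are exactly the nonzero eigenvalues of the associated self-adjoint operator. So they are real, and the number of negative ones is the Morse index of the form, which is finite.

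Let $(U,W)$ solve (\ref{spec}) with real $\lambda\neq0$, and suppose that $L_-W_1-\lambda U_1=U$ and $-L_+U_1-\lambda W_1=W$. Pair the first equation with $W$, the second with $U$, and add. This gives $0=2\lambda^{-1}\langle L_-W,W\rangle$, so $L_-W=0$ and $U=W=0$. Hence there are no Jordan chains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spec}]
The function $\dot\Phi:=(\partial_\omega\phi_\omega)\circ d$ belongs to $H^2_\Gamma$ and satisfies $L_+\dot\Phi=-\Phi_\omega$. Thus $\Phi_\omega^\perp$ is the orthogonal complement of $\dot\Phi$ for the form of $L_+$. By (\ref{mass}), $\langle L_+\dot\Phi,\dot\Phi\rangle=-\frac12\partial_\omega Q(\Phi_\omega)$ has the sign of $p-2$. The Morse index on $\Phi_\omega^\perp$ is therefore $n(L_+)-1$ for $p<2$ and $n(L_+)$ for $p>2$.

For $p=2$, we have $\langle L_+\dot\Phi,\dot\Phi\rangle=0$ and $\langle L_+\dot\Phi,\Phi_\omega\rangle\neq0$. So the form has signature $(1,1)$ on the plane spanned by $\dot\Phi$ and $\Phi_\omega$, and Morse index $n(L_+)-1$ on the form-orthogonal complement $X'$ of this plane. Since $H^1_\Gamma\cap\Phi_\omega^\perp=X'\oplus{\rm span}\,\dot\Phi$, the Morse index there is also $n(L_+)-1$. Lemma \ref{lem-pencil} and Theorem \ref{thm-mono} complete the proof.
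\end{proof}

\section{Homogenization of the balanced graph}
\label{sec-hom}

From now on, $\Gamma$ is balanced, $h$ is the coordinate on each edge, and $\|\cdot\|$ is the norm of $H^1_\Gamma$. The total weight $\bar w$ of the edges crossing a level $\{h=x\}$ without vertices does not depend on $x$. Define the average
$$
\Pi\Psi:=u\circ h,\qquad u(x):=\frac1{\bar w}\sum_{e\ \text{crosses}\ \{h=x\}}w_e\psi_e(x).
$$

\begin{lemma}
\label{lem-hom}
The map $\Pi$ is an orthogonal projection both in $L^2(\Gamma)$ and in $H^1_\Gamma$, and $\Pi H^1_\Gamma=\mathcal S$. It commutes with $\Delta$ and with the operators $L_\pm$ of every shifted state. On its range, these operators and equation (\ref{nls}) act as their counterparts on the line.
\end{lemma}

\begin{proof}
At a vertex, $\Psi$ is continuous, and the edges below and above have the same total weight. So $u$ has no jumps and belongs to $H^1(\R)$. The function $Y=\Psi-\Pi\Psi$ and its derivative have zero average on almost every level. Hence
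\begin{equation}
\label{orth}
\int_\Gamma(F\circ h)\,Y=\int_\Gamma(F\circ h)\,Y'=0,\qquad F\in L^2(\R).
\end{equation}
The potentials of $L_\pm$ are functions of $h$. By (\ref{orth}), the splitting $\Psi=\Pi\Psi+Y$ is orthogonal for both inner products and for the forms of $\Delta$ and $L_\pm$. On $\mathcal S$, these forms are $\bar w$ times the forms on the line. Finally, $f(u\circ h)=f(u)\circ h$.
\end{proof}

\begin{remark}
\label{rem-star}
On a star graph, the restriction of $L_+$ to $\ker\Pi$ consists of $K-1$ copies of one Dirichlet operator on a half-line and $N-K-1$ copies of another. For $a\neq0$, the copies on the side without peaks are positive by (\ref{jacobi}). Hence the $m-1$ negative eigenvalues above the lowest one coincide, as stated in \cite{KP2}.

The $m-1$ unstable eigenvalues coincide as well, and for $p=\omega=1$ they equal
$$
\lambda=\frac\sigma2\sqrt{\sigma^2-4},\qquad\sigma=\tanh|a|+\sqrt{4-3\tanh^2a}.
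$$
To see this, put $\mu=\sqrt{1-i\lambda}$ with ${\rm Re}\,\mu>0$. For real $\lambda$ and $\gamma\in\mathbb C$, the function
$$
U+iW=\gamma e^{-\mu x}(\mu+\tanh x)^2-\bar\gamma e^{-\bar\mu x}\sech^2x
$$
solves the differential equations (\ref{spec}) on the line, see \cite{Kaup}. It vanishes at $x=-|a|$ for some $\gamma\neq0$ exactly when $\big|\mu-\tanh|a|\big|=\sech a$. With $\sigma=2\,{\rm Re}\,\mu$ and $|\mu|^2=\sigma^2/2-1$, this gives the formula. The largest growth rate is $4/3$, attained at $\tanh^2a=1/3$.
\end{remark}

We use Weinstein's estimate on the line \cite{W}, which in our notation reads as follows. For $p<2$, there are $c_1,C_1>0$ such that
\begin{equation}
\label{weinstein}
\Lambda(S)-\Lambda_0+C_1(Q(S)-Q_0)^2\geq c_1\dist(S,\mathcal M_\omega)^2
\end{equation}
for all $S\in\mathcal S$ sufficiently close to $\mathcal M_\omega$. Here $\Lambda_0$ and $Q_0$ are the constant values of $\Lambda$ and $Q$ on $\mathcal M_\omega$.

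\begin{proof}[Proof of Theorem \ref{thm-nonlinear}, except part (b)]
If $N\geq3$, then $h$ tends to the same infinity along two half-lines. For $a$ beyond all vertex heights on that side, we have $c\geq3$. By Theorem \ref{thm-index}(a),(c), $n(L_+)\geq2$ for all $\omega$, so $\omega_\Gamma=0$. If $\Gamma$ is not a line, two edges leave some vertex on the same side. Then $m\geq2$ for some $a$, so $\omega_\Gamma<\infty$.

Let $N=2$. For large $|x|$, the level $\{h=x\}$ is a single point, so the functions in $\mathcal S^\perp=H^1_\Gamma\cap\ker\Pi$ vanish outside a fixed compact set. Poincar\'e's inequality gives $\|Y'\|_{L^2}^2\geq\mu_0\|Y\|^2_{L^2}$ on $\mathcal S^\perp$, with $\mu_0>0$. Since $\Phi_{\omega,a}^{2p}\leq\omega$, we get $L_+\geq\mu_0-p(2p+3)\omega$ on $\mathcal S^\perp$ for all $a$. On $\mathcal S$, the operator $L_+$ has $n=z=1$. Hence $\omega_\Gamma\geq\mu_0/(2p^2+3p)>0$.

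Let now $\omega<\omega_\Gamma$, so that $N=2$. For each $a$, the Morse index equals one and has no jump at $\omega$. So $z(R_\omega)=0$ by Theorem \ref{thm-mono}, and $z(L_+)=c-\rk B\leq1$. The negative eigenvalue and the kernel both come from $\mathcal S$. Thus the bottom of the spectrum of $L_+$ on $\ker\Pi$ is positive. It is continuous in $a$. Its lower limit as $|a|\to\infty$ is at least $\omega$, because $\Phi_{\omega,a}\to0$ on compact sets. Since the potentials are uniformly bounded, there is $c_2>0$ such that
\begin{equation}
\label{coercive}
\langle L_-Y,Y\rangle\geq\langle L_+Y,Y\rangle\geq c_2\|Y\|^2,\qquad Y\in\mathcal S^\perp,\quad a\in\R .
\end{equation}

Let $\Psi$ be close to $e^{i\theta}\Phi_{\omega,a}$. Write $\Psi=S+Y$ with $S=\Pi\Psi$, and $Y=e^{i\theta}(U+iW)$ with real $U,W$. By (\ref{orth}), $\Lambda'(S)Y=0$. Since $z\mapsto|z|^{2p+2}$ is $C^2$,
$$
\Lambda(\Psi)=\Lambda(S)+\langle L_+U,U\rangle+\langle L_-W,W\rangle+o(1)\|Y\|^2,
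$$
where $o(1)\to0$ as $\|\Psi-e^{i\theta}\Phi_{\omega,a}\|\to0$, uniformly in $\theta$ and $a$. Also $Q(\Psi)=Q(S)+Q(Y)$. By (\ref{weinstein}) and (\ref{coercive}), the conserved quantity
$$
\mathcal L(\Psi):=\Lambda(\Psi)-\Lambda_0+2C_1(Q(\Psi)-Q_0)^2
$$
satisfies, near $\mathcal M_\omega$,
$$
\mathcal L(\Psi)\geq c_1\dist(S,\mathcal M_\omega)^2+\tfrac12c_2\|Y\|^2-2C_1\|Y\|^4\geq c_3\dist(\Psi,\mathcal M_\omega)^2
$$
with $c_3>0$. Since $\mathcal M_\omega$ consists of critical points of $\Lambda$, we also have $\mathcal L(\Psi)\leq C\dist(\Psi,\mathcal M_\omega)^2$ there. Part (a) follows by continuity in time.
\end{proof}

\section{Nonlinear instability of the shifted states}
\label{sec-inst}

To prove Theorem \ref{thm-nonlinear}(b), we let a slow travelling wave carry the state to an interval of unstable shifts. There we insert an exponentially small perturbation. We show that it remains small backwards in time and reaches a fixed size forwards in time.

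Fix $p<2$ and $\omega$, and write $\Phi_b=\Phi_{\omega,b}$. Regard $H^1_\Gamma$ as a real Hilbert space, and let
$$
A_bY:=i\left(\Delta Y-\omega Y+Df(\Phi_b)Y\right)
$$
be the linearized operator, whose eigenvalue problem is (\ref{spec}). The operator $A_b-A_0$ is bounded on $H^1_\Gamma$, uniformly in $b$, and is norm continuous in $b$. Let $\nu(b)=n(L_+)-1$ be the number of unstable eigenvalues of $A_b$.

\begin{lemma}
\label{lem-const}
The set $\Omega:=\{b:\nu(b)\geq1\}$ is open. The function $\nu$ is locally constant outside a set with no finite accumulation points.
\end{lemma}

\begin{proof}
Negative eigenvalues of $L_+$ persist under small changes of $b$, so $\Omega$ is open. Suppose that no vertex has height $b$. By (F3), $J$ takes the same value on both parts of an edge cut by a peak. So $\mathcal F$ is the space of vectors on the original edges, oriented by $h$, which satisfy (F1), and (F2) at all original vertices. This space does not depend on $b$. Since $\rho_\omega$ is odd,
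$$
R_\omega(J)=\sum_{e\ \rm bounded}w_e\left[\rho_\omega(h(e_+)-b)-\rho_\omega(h(e_-)-b)\right]J_e^2 ,
$$
where the sum is over the original edges. The coefficients of the characteristic polynomial of this form are meromorphic in $b$ near the real axis. Take the coefficient of lowest order which is not identically zero. Away from its zeros and from the vertex heights, $z(R_\omega)$ is constant, and so $n(R_\omega)$ is locally constant. The number $m$ changes only at the vertex heights. Now use (\ref{index}).
\end{proof}

For a speed $s\in(0,1]$, put $b(t):=a+st$ and $S_b:=e^{is(h-b)/2}\Phi_b$. By Lemma \ref{lem-hom}, $e^{i(\omega+s^2/4)t}S_{b(t)}$ solves (\ref{nls}). We write a general solution as
\begin{equation}
\label{ansatz}
\Psi(t)=e^{i(\omega+s^2/4)t}\left(S_{b(t)}+Y(t)\right).
\end{equation}

\begin{lemma}
\label{lem-approx}
There is $C_0>0$, independent of $s$, such that
\begin{equation}
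\label{crude}
\|Y(t')\|\leq e^{C_0|t'-t|}\|Y(t)\|
\end{equation}
whenever the right side is less than one. Moreover, for all $\tau,\eta>0$ there is $\delta>0$ such that $s\leq\delta$ and $\|Y(t)\|\leq\delta$ imply
\begin{equation}
\label{approx}
\|Y(t\pm\tau)-e^{\pm\tau A_{b(t)}}Y(t)\|\leq\eta\|Y(t)\| .
\end{equation}
\end{lemma}

\begin{proof}
With $S=S_{b(t)}$, the equation for $Y$ is
$$
Y_t=i\left(\Delta Y-(\omega+s^2/4)Y+Df(S)Y+\mathcal N\right),\qquad\mathcal N:=f(S+Y)-f(S)-Df(S)Y .
$$
Let $\vartheta=\min(1,2p)$. We claim that $\|\mathcal N\|\leq C\|Y\|^{1+\vartheta}$ for $\|Y\|\leq1$. Since $Df$ is locally H\"older continuous of order $\vartheta$, we have $|\mathcal N|\leq C|Y|^{1+\vartheta}$. Next,
$$
\mathcal N'=\left[Df(S+Y)-Df(S)\right]Y'+\left[Df(S+Y)-Df(S)-D^2f(S)Y\right]S'.
$$
The first term is at most $C|Y|^\vartheta|Y'|$. For the second, we use $S\neq0$ and $|S'|\leq C|S|$. It is at most $C|S|^{2p-1}|Y|^2$ where $|Y|\leq|S|/2$, and at most $C|Y|^{2p+1}$ elsewhere. Both are bounded by $C|Y|^{1+\vartheta}$, which proves the claim.

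Since $e^{it\Delta}$ is an isometry of $H^1_\Gamma$, Gronwall's inequality gives (\ref{crude}). For $|t'-t|\leq\tau$, the coefficients of $Df(S_{b(t')})-Df(\Phi_{b(t)})$ are continuous on $\Gamma$ and of size $O(s(1+\tau))$ in $W^{1,\infty}$. On this time interval, therefore,
$$
\partial_{t'}Y=A_{b(t)}Y+F,\qquad\|F\|\leq C_\tau(\delta+\delta^\vartheta)\|Y(t)\|,
$$
if $\delta$ is small. Duhamel's formula gives (\ref{approx}).
\end{proof}

We need the exponential trichotomy of Lin and Zeng \cite[Theorem 2.2]{LZ}. Let $\mathcal J$ be anti-self-dual. Let $L$ be a bounded symmetric form on a real Hilbert space which is the direct sum of a finite-dimensional negative subspace, a finite-dimensional kernel, and a closed subspace on which $L$ is uniformly positive. Then the space splits as $E^u\oplus E^c\oplus E^s$, invariantly under $e^{t\mathcal JL}$. Here $E^u$ and $E^s$ are the finite-dimensional generalized eigenspaces for the eigenvalues with positive and negative real parts, and the group grows at most polynomially on $E^c$ as $t\to\pm\infty$. This applies to $A_b$, with $\mathcal J=-i$ and $L={\rm diag}(L_+,L_-)$. Let $\mathcal P_b$ be the spectral projection onto $E^u$.

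The soliton on the line has no unstable eigenvalues, by Theorem \ref{thm-spec}. By Lemma \ref{lem-hom}, it follows that $\mathcal P_b\Pi=\Pi\mathcal P_b=0$, that is,
\begin{equation}
\label{PS}
\mathcal P_b\,\mathcal S=\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-nonlinear}(b)]
{\em Step 1: the intervals.} Since $\omega>\omega_\Gamma$, the open set $\Omega$ is nonempty. Replacing $(h,a)$ by $(-h,-a)$ if necessary, we may assume that it meets $(a,\infty)$. Let $b_0:=\inf(\Omega\cap(a,\infty))$. Either $b_0=a$, or $\nu=0$ on $[a,b_0]$. By Lemma \ref{lem-const}, there is $b_3>b_0$ such that $\nu$ is a positive constant on $(b_0,b_3]$. By perturbation theory for isolated eigenvalues, $\mathcal P_b$ and the unstable eigenvalues are continuous on this interval.

Fix $b_2\in(b_0,b_3)$, and $\lambda>0$ smaller than all unstable eigenvalues for $b\in[b_2,b_3]$. Put $\sigma:=\lambda(b_3-b_2)$. Choose $b_1\in(b_0,b_2)$ and $\gamma>0$ such that
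\begin{equation}
\label{budget}
\gamma(b_0-a)+C_0(b_1-b_0)<\sigma/3
\end{equation}
and such that $\gamma$ is smaller than all unstable eigenvalues for $b\in[b_1,b_3]$.

{\em Step 2: uniform linear estimates.} There is $\tau>0$ such that, for all $Y$,
\begin{align}
\|e^{\tau A_b}\mathcal P_bY\|&\geq4e^{\gamma\tau}\|\mathcal P_bY\|, && b\in[b_1,b_3],\label{l1}\\
\|e^{\tau A_b}(1-\mathcal P_b)Y\|&\leq e^{\gamma\tau}\|(1-\mathcal P_b)Y\|, && b\in[b_1,b_3],\label{l2}\\
\|e^{\tau A_b}\mathcal P_bY\|&\geq2e^{\lambda\tau}\|\mathcal P_bY\|, && b\in[b_2,b_3],\label{l3}\\
\|e^{-\tau A_b}Y\|&\leq\tfrac12e^{\gamma\tau}\|Y\|, && b\in[a,b_0],\ \text{if } b_0>a .\label{l4}
\end{align}
Indeed, consider on the respective intervals the four families
$$
e^{t(\gamma-A_b)}\mathcal P_b,\qquad e^{t(A_b-\gamma)}(1-\mathcal P_b),\qquad e^{t(\lambda-A_b)}\mathcal P_b,\qquad e^{-t(A_b+\gamma)} .
$$
For fixed $b$, each tends to zero in norm as $t\to\infty$, by the trichotomy. So its norm is below $1/2$ at some positive time, and this persists for nearby $b$. The semigroup property and compactness then show that the convergence is uniform in $b$. Thus any large $\tau$ will do.

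Let $C_2:=\max_{b\in[b_1,b_3]}(\|\mathcal P_b\|+\|1-\mathcal P_b\|)\geq1$. Take $\delta$ from Lemma \ref{lem-approx} for this $\tau$ and $\eta=1/(4C_2)$. None of these constants depends on $s$. For small $s$, let $t_0:=(b_1-a)/s$, and let $\Psi$ be the global solution (\ref{ansatz}) with
$$
Y(t_0)\in{\rm Ran}\,\mathcal P_{b_1},\qquad\|Y(t_0)\|=e^{-\sigma/(2s)} .
$$

{\em Step 3: backwards in time.} While $b(t)\in[b_0,b_1]$, we use (\ref{crude}). If $b_0>a$, then (\ref{approx}) and (\ref{l4}) give $\|Y(t-\tau)\|\leq e^{\gamma\tau}\|Y(t)\|$ whenever $b(t)\in[a,b_0]$ and $\|Y(t)\|\leq\delta$. We iterate this, and use (\ref{crude}) for incomplete steps. By (\ref{budget}),
$$
\|Y(t)\|\leq e^{C_0\tau}e^{-\sigma/(6s)},\qquad0\leq t\leq t_0 .
$$
For small $s$, the right side is below $\min(\delta,1)$, which justifies the iteration. Hence $\Psi(0)=S_a+Y(0)\to\Phi_a$ in $H^1_\Gamma$ as $s\to0$.

{\em Step 4: forwards in time.} Put $t_j:=t_0+j\tau$, and consider the indices $j\geq0$ with $b(t_j)\leq b_3$. Write $Y_j=Y(t_j)$, $\mathcal P^j=\mathcal P_{b(t_j)}$, $T_j=e^{\tau A_{b(t_j)}}$, and
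$$
x_j:=\|\mathcal P^jY_j\|,\qquad y_j:=\|(1-\mathcal P^j)Y_j\| .
$$
We have $y_0=0$. Suppose that $y_j\leq x_j$, $\|Y_j\|\leq\delta$, and $b(t_{j+1})\leq b_3$. Then
$$
\mathcal P^{j+1}Y_{j+1}-T_j\mathcal P^jY_j=\mathcal P^{j+1}(Y_{j+1}-T_jY_j)+(\mathcal P^{j+1}-\mathcal P^j)T_jY_j .
$$
By (\ref{approx}) and the uniform continuity of $\mathcal P_b$ on $[b_1,b_3]$, the right side has norm at most $\frac12\|Y_j\|\leq x_j$ for small $s$. The same bound holds with $1-\mathcal P$ in place of $\mathcal P$. By (\ref{l1}) and (\ref{l2}),
$$
x_{j+1}\geq3e^{\gamma\tau}x_j,\qquad y_{j+1}\leq2e^{\gamma\tau}x_j\leq x_{j+1}.
$$
If $b(t_j)\geq b_2$, then (\ref{l3}) also gives $x_{j+1}\geq e^{\lambda\tau}x_j$.

At least $(b_3-b_2)/(s\tau)-2$ steps lie in $[b_2,b_3]$. If $\|Y_j\|\leq\delta$ held for all our indices, the last of them would satisfy
$$
C_2\delta\geq x_j\geq e^{\sigma/s-2\lambda\tau}x_0=e^{\sigma/(2s)-2\lambda\tau},
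$$
which is false for small $s$. So there is a first index $j$ with $\|Y_j\|>\delta$. For this index we still have $y_j\leq x_j$, so $x_j>\delta/2$. Since $S_b\in\mathcal S$, it follows from (\ref{PS}) that
$$
\dist(\Psi(t_j),\mathcal S)=\dist(Y_j,\mathcal S)\geq\frac{x_j}{C_2}>\frac\delta{2C_2}=:\varepsilon .
$$
The number $\varepsilon$ does not depend on $s$. Together with Step 3, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco, and D. Noja, {\em Variational properties and orbital stability of standing waves for NLS equation on a star graph}, J. Differential Equations {\bf 257} (2014), 3738--3777.

\bibitem{AST} R. Adami, E. Serra, and P. Tilli, {\em NLS ground states on graphs}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 743--761.

\bibitem{ACT} F. Agostinho, S. Correia, and H. Tavares, {\em Stability transitions of NLS action ground-states on metric graphs}, arXiv:2506.23166.

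\bibitem{BBG} G. Berkolaiko, J. C. Bronski, and M. Goresky, {\em Cycle intersection form and oscillation of graph eigenfunctions}, arXiv:2507.22200.

\bibitem{BW} G. Berkolaiko and T. Weyand, {\em Stability of eigenvalues of quantum graphs with respect to magnetic perturbation and the nodal count of the eigenfunctions}, Phil. Trans. R. Soc. A {\bf 372} (2014), 20120522.

\bibitem{BDF} J. C. Bronski, L. DeVille, and T. Ferguson, {\em Graph homology and stability of coupled oscillator networks}, SIAM J. Appl. Math. {\bf 76} (2016), 1126--1151.

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations}, Courant Lecture Notes {\bf 10}, AMS, 2003.

\bibitem{GPW} D. Garrisi, A. Portaluri, and L. Wu, {\em Index theory for non-compact quantum graphs}, arXiv:2509.09749.

\bibitem{Gr} M. Grillakis, {\em Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. {\bf 41} (1988), 747--774.

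\bibitem{K} A. Kairzhan, {\em Orbital instability of standing waves for NLS equation on star graphs}, Proc. Amer. Math. Soc. {\bf 147} (2019), 2911--2924.

\bibitem{KNP} A. Kairzhan, D. Noja, and D. E. Pelinovsky, {\em Standing waves on quantum graphs}, J. Phys. A {\bf 55} (2022), 243001.

\bibitem{KP1} A. Kairzhan and D. E. Pelinovsky, {\em Nonlinear instability of half-solitons on star graphs}, J. Differential Equations {\bf 264} (2018), 7357--7383.

\bibitem{KP2} A. Kairzhan and D. E. Pelinovsky, {\em Spectral stability of shifted states on star graphs}, J. Phys. A {\bf 51} (2018), 095203; arXiv:1710.01178.

\bibitem{KPG} A. Kairzhan, D. E. Pelinovsky, and R. H. Goodman, {\em Drift of spectrally stable shifted states on star graphs}, SIAM J. Appl. Dyn. Syst. {\bf 18} (2019), 1723--1755.

\bibitem{Kaup} D. J. Kaup, {\em Perturbation theory for solitons in optical fibers}, Phys. Rev. A {\bf 42} (1990), 5689--5694.

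\bibitem{LS} Y. Latushkin and S. Sukhtaiev, {\em An index theorem for Schr\"odinger operators on metric graphs}, arXiv:1809.09344.

\bibitem{LZ} Z. Lin and C. Zeng, {\em Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. {\bf 275} (2022), no. 1347; arXiv:1703.04016.

\bibitem{Post} O. Post, {\em Spectral Analysis on Graph-like Spaces}, Lecture Notes in Math. {\bf 2039}, Springer, 2012.

\bibitem{Sch} P. Schapotschnikow, {\em Eigenvalue and nodal properties on quantum graph trees}, Waves Random Complex Media {\bf 16} (2006), 167--178.

\bibitem{Sob} Z. Sobirov, D. Matrasulov, K. Sabirov, S. Sawada, and K. Nakamura, {\em Integrable nonlinear Schr\"odinger equation on simple networks: Connection formula at vertices}, Phys. Rev. E {\bf 81} (2010), 066602.

\bibitem{W} M. I. Weinstein, {\em Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. {\bf 39} (1986), 51--67.

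\bibitem{Y} E. Yanagida, {\em Stability of nonconstant steady states in reaction-diffusion systems on graphs}, Japan J. Indust. Appl. Math. {\bf 18} (2001), 25--42.

\end{thebibliography}

\end{document}
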